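\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Phase oscillators solve the graph coloring problem from every initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crnki\'c, Povh, Ja\'cimovi\'c and Levnaji\'c encoded the $K$-colorings of a graph as zero-energy states of coupled phase oscillators, but their dynamics can stop in a local minimum. We construct a smooth deterministic network, with one phase per node and pairwise coupling along the links, that converges to a proper $K$-coloring from every initial condition whenever one exists. Otherwise it never stops, and one run of explicit length tells the two cases apart. The network has a hierarchy of time scales and is not a gradient system. We also find the exact degree threshold for gradient systems. A suitable trigonometric coupling colors graphs of maximum degree $\Delta<K$ from almost every initial condition, while at $\Delta=K$ every nonconstant $C^2$ pair potential has a stable improper state on some bipartite graph. On weighted graphs, our trigonometric coupling leaves at most a fraction $2/K$ of the weight of every cut improperly colored.
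\end{abstract}

\noindent{\bf An oscillator network whose ground states are graph colorings need not ever reach one, and a run that fails says nothing about the graph. Here we design a network for which every run succeeds, unless no coloring exists, in which case the run proves this. We also show that relaxation in an energy landscape can guarantee a coloring when there are more colors than any node has neighbors, and that no choice of smooth pair potential lowers this threshold.}

\section{Introduction}

Coupled oscillators are an attractive medium for combinatorial optimization, because all units evolve at once and each interacts only with its neighbors. Graph coloring is a natural test case: phases serve as colors, and repulsion keeps adjacent colors apart. This idea has been explored in circuits and in Kuramoto-type models~\cite{wu98,wu11,parihar}.

Crnki\'c et al.~\cite{crnkic} gave it an exact form. For each $K$ they defined a total frustration $F^K$ whose global minimum is zero if and only if the graph is $K$-colorable, and let the oscillators descend its gradient. As they point out, the descent may end in a local minimum, so no number of failed runs proves that a coloring does not exist. Later oscillator and Potts machines have improved the practical performance considerably~\cite{mallick,cheng,deprins}. Their support is a correspondence between ground states and solutions, together with benchmarks. For Max-Cut, Steinerberger~\cite{steinerberger} proved guarantees for global minima and asked which couplings give a good landscape. To our knowledge, no phase-oscillator model has been proven to reach a proper coloring on general colorable graphs.

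Other approaches use additional resources. Randomized rules, in which nodes in conflict redraw their colors, find a coloring almost surely~\cite{duffy,motskin}. The analog solver of~\cite{ercsey} has auxiliary variables that can grow exponentially, and the architecture of~\cite{mostafa} attaches discrete logic to its oscillators. Unrestricted differential equations can even simulate any algorithm~\cite{branicky}. Our question is what can be done within the class of models of~\cite{crnkic}: one phase per node, coupling through phase differences along the links, and no noise, memory or external schedule.

In this paper we strengthen the equivalence of~\cite{crnkic} from a statement about a global minimum to a statement about \emph{every trajectory} (Theorem~1). We then determine how much gradient dynamics can guarantee (Theorems~2 and~3), and treat weighted graphs (Theorem~4). All results are analytical, and the proofs are in the Appendix.

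\section{The graph coloring problem}

Let $G$ be a connected simple graph with $N\ge2$ nodes, adjacency matrix $A$, degrees $k_i$ and maximum degree $\Delta$. A $K$-coloring, $K\geq2$, is \emph{proper} if adjacent nodes have different colors. Deciding whether a proper one exists is NP-complete for $K\ge3$, whereas for $\Delta<K$ the greedy algorithm always finds one.

A \emph{state} assigns a phase $\p_i\in\mathbb R/2\pi\mathbb Z$ to each node. For a phase difference $x$ we write $|x|\in[0,\pi]$ for its distance from $2\pi\mathbb Z$. Throughout,
\[
a=2\pi/K .
\]
If $|\p_i-\p_j|\ge a$ on every link, the state is a circular coloring~\cite{vince}, and any $K$ half-open arcs of length $a$ that partition the circle give a proper $K$-coloring.

Slightly less separation suffices if the arcs are placed with care. Reduce the phases modulo $a$. The $N$ residues leave a gap of length at least $a/N$, so for some $z$ every phase lies in one of the $K$ disjoint arcs
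\[
[\,z+sa,\ z+sa+a-a/N\,],\qquad s=0,\dots,K-1 .
\]
We color each node by its arc and call this the \emph{gap rule}. Nodes of equal color are at most $a-a/N$ apart. We call a state \emph{separated} if $|\p_i-\p_j|>a-a/N$ on every link. The gap rule then gives a proper coloring. Conversely, a proper coloring placed at the multiples of $a$ is separated. Hence $G$ is $K$-colorable if and only if it has a separated state.

\section{The dynamical model that colors the graph}

A toy example shows the obstacle. The link frustration of~\cite{crnkic} is the Fej\'er kernel
\[
f^K(x)=\frac{\sin^2(Kx/2)}{K\sin^2(x/2)} .
\]
It is positive at $0$ and has a double zero at $a$, so its second derivative is positive on some subinterval of $(0,a)$. Choose there a point $x=2\pi s/n$ with $s$ an integer and $n\ge4$ even, and put the phases $x,2x,\dots,nx$ around a ring of $n$ nodes. The two forces on each node cancel, and the Hessian is a Laplacian with positive weights. So for every $K$ this model has a stable frustrated state on a 2-colorable ring.

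We prevent such a balance of forces by letting every oscillator move only forward, and only while a neighbor is too close. Fix a smooth even function $q$ on the circle, with $0\le q\le1$ and
\begin{equation}\label{q}
q(x)=1\ \text{ for } |x|\le a-\frac aN,\qquad q(x)=0\ \text{ for } |x|\ge a-\frac a{2N}.
\end{equation}
This is a coupling with a dead zone in the sense of~\cite{ashwin}. Suppose that two oscillators are linked and one responds much faster than the other. The fast one moves out of the way while the slow one hardly moves. But if its other neighbors leave the fast one no free position, it keeps circling, and each lap nudges the slow one forward. The slow oscillator thus abandons a position that cannot be completed to a coloring.

To arrange this on the whole graph, take any depth-first search tree of $G$. Let $r$ be its root, $d(i)$ the depth of node $i$, and $D\le N-1$ the largest depth. Such a tree is found in linear time, and every link of $G$ joins a node to one of its ancestors. Put
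\[
B=K\Delta+1,\qquad \Lambda=4NB^{D+1},\qquad T=\pi NB^{D}.
\]
Our model is
\begin{equation}\label{model}
\dot\p_i=\gamma_i\sum_jA_{ij}\,q(\p_j-\p_i),\qquad \gamma_i=\Lambda^{d(i)} .
\end{equation}
A common natural frequency can be added by passing to a rotating frame. The \emph{advance} of an oscillator is the increase of its phase, counted as a real number.

\st{Theorem 1.}{\it For every connected graph $G$, every $K\ge2$ and every initial state, the solution of Eq.~\ref{model} behaves as follows.
\begin{enumerate}
\item If $G$ is $K$-colorable, it converges to a separated state, and hence to a proper $K$-coloring. The total time spent in non-separated states is less than $T$, and the root never advances by more than $\pi/(KN)$.
\item If $G$ is not $K$-colorable, the root advances by at least $\pi(2t/T-1)$ during $[0,t]$, for every $t$.
\end{enumerate}
In particular, $G$ is $K$-colorable if and only if the root has advanced by less than $\pi$ at time $T$.}
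\medskip

Thus a single run finds a coloring or certifies that there is none, and no initial conditions are excluded. The mechanism is a continuous counterpart of backtracking along a depth-first tree~\cite{freuder}. However, nothing in Eq.~\ref{model} records which colors have been tried, and all oscillators move simultaneously.

\paragraph{The price of completeness.} Theorem~1 does not make the problem easy. The gains $\gamma_i$ span a factor $\Lambda^D$, so in units of the fastest oscillator the running time is $T\Lambda^D=(KN)^{O(D^2)}$. If each node ignores its links to descendants other than its children, the theorem holds with $\Lambda=3NB$ and with $T$ doubled. The time then becomes $(KN)^{O(D)}$, as for ordinary backtracking. One can also make $q$ independent of the graph at the cost of one color. Both variants are verified in the Appendix.

\section{What gradient dynamics can color}

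We return to identical oscillators that descend a potential. For an even function $f\in C^2$ on the circle, let
\begin{equation}\label{grad}
F=\sum_{ij\in E}f(\p_i-\p_j),\qquad \dot\p_i=-\frac1{k_i}\frac{\partial F}{\partial\p_i},
\end{equation}
where $E$ is the set of links. The model of~\cite{crnkic} is the case $f=f^K$. A state is \emph{stable} if it is an equilibrium and the Hessian of $F$ is positive on all nonconstant vectors. Nearby trajectories then converge to rotations of it. The factors $1/k_i$ can be replaced by any positive gains in all that follows.

The ring example suggests that $f$ must be concave wherever neighbors are too close. The concavity has to be strong enough that the rest of the network cannot hold such a link in place. Fix $K\ge3$ and $0<\delta<a$, and put $m=1/(4(K-1))$. We take an even trigonometric polynomial $P=1+\sum_{l\ge1}c_l\cos lx$ such that
\begin{equation}\label{P}
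P\ge0,\qquad P>\frac K2\ \text{ for } |x|\le a-\delta,\qquad P>\frac K2-m\ \text{ for } |x|\le a .
\end{equation}
It is constructed in Proposition~3. The potential is
\begin{equation}\label{f}
f(x)=\sum_{l\ge1}\frac{c_l}{l^2}\cos lx,\qquad\text{so that}\qquad f''=1-P .
\end{equation}
Two adjacent nodes are \emph{twins} if all their other neighbors are common.

\st{Theorem 2.}{\it Let $\Delta<K$ and let $f$ be given by Eq.~\ref{f}. From almost every initial state, Eq.~\ref{grad} converges to a state with $|\p_i-\p_j|>a$ on every link, except possibly on links between twins of degree $K-1$, where $|\p_i-\p_j|>a-\delta$.}
\medskip

With $\delta=a/N$ the limit is separated, so every graph with $\Delta<K$ gets properly colored. If $G$ is triangle-free, or if $\Delta\le K-2$, there are no exceptional links. One coupling, depending only on $K$, then works for graphs of all sizes, with colors read from fixed arcs.

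Designing a coupling to destabilize unwanted equilibria is an idea used for synchronization by Mallada and Tang~\cite{mallada}. Our proof also uses the known relation between a negative link in a Laplacian and effective resistance~\cite{zelazo,homs}.

The clique on $K+1$ nodes shows that the degree condition cannot simply be dropped. One might still hope that a better potential handles larger degrees on graphs that are easy to color. This hope fails at the very next degree.

\st{Theorem 3.}{\it Let $K\ge3$, let $f$ be any nonconstant even $C^2$ function on the circle, and let $L$ be any integer. There is a connected bipartite planar graph, of maximum degree at most $K$ and girth at least $L$, on which Eq.~\ref{grad} has a stable state with $|\p_u-\p_v|<a$ on some link.}
\medskip

Any partition of the circle into $K$ arcs has an arc of length at least $a$, and we can rotate the state so that $\p_u$ and $\p_v$ lie in its interior. An open set of initial conditions then leads to an improper coloring. A constant $f$ produces no motion and fails as well. The two theorems therefore give an exact threshold.

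\st{Corollary.}{\it Let $K\ge3$. There is an even $C^2$ potential for which Eq.~\ref{grad}, with colors read from $K$ fixed arcs, properly colors all triangle-free graphs of maximum degree at most $\Delta$ from almost every initial state, if and only if $\Delta<K$. The same is true with ``bipartite'' in place of ``triangle-free''.}
\medskip

Replacing the arcs by arbitrary measurable sets gains nothing for even $K$, and at most one unit of degree for odd $K$ (Proposition~7).

\section{Improper coloring of weighted graphs}

Now give the links positive weights $W_{ij}$, allow arbitrary degrees, and replace $F$ by $F_W=\sum_{ij\in E}W_{ij}f(\p_i-\p_j)$. Some links may have to be \emph{monochromatic}, that is, have both ends of the same color.

The preprint version of~\cite{crnkic} asserts that, for $f=f^K$, the minima of $F_W$ have phase differences that are multiples of $a$ and give optimal improper colorings. This is not true in general. For the triangle with unit weights and $f^2=1+\cos x$, all such states have $F_W\ge2$, while three equally spaced phases give $F_W=3/2$.

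For our potential there is a guarantee that applies to almost every run. Let $R_{ij}$ be the effective resistance between $i$ and $j$ when the weights are regarded as conductances.

\st{Theorem 4.}{\it Let $K\ge3$ and let $f$ be given by Eq.~\ref{f} with $\delta=a/N$. From almost every initial state, the weighted dynamics converges to a state whose gap-rule coloring has two properties.
\begin{enumerate}
\item Every monochromatic link satisfies $W_{ij}R_{ij}<2/K$.
\item For every set of nodes, monochromatic links carry at most a fraction $2/K$ of the weight of the links leaving that set.
\end{enumerate}}

The first property gives a precise meaning to the expectation in~\cite{crnkic} that frustration ends up on weak links. Here weakness is measured against the alternative paths between the two ends. We do not claim that the coloring is optimal. Related existence results for circular flows, obtained by simultaneous approximation, are due to Jafari~\cite{jafari}. Our concern is which states the dynamics reaches.

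\section{Discussion}

The equivalence of~\cite{crnkic} says that a colorable graph has \emph{some} initial state from which the oscillators end with zero frustration. For Eq.~\ref{model}, \emph{every} initial state has this property, and non-colorability is detected in finite time as well. Within the gradient class, the threshold for a guaranteed coloring is exactly the greedy one, $K=\Delta+1$, even on bipartite planar graphs of large girth. Additional harmonics cannot lower it, and neither can unequal gains.

These are worst-case statements. Theorem~1 needs widely separated time scales and does not compete in speed with combinatorial algorithms. Theorem~3 concerns one potential used on all links and for graphs of all sizes, and does not say how large the unwanted basins are. It leaves room for good typical performance, and for systems with noise or adaptive weights. It would be interesting to bound the convergence time in Theorem~2, and to learn whether Eq.~\ref{model} remains complete with generic gains of comparable size.

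\appendix
\section{Full proofs}

\subsection{The complete model}

Write $e_i=\sum_jA_{ij}q(\p_j-\p_i)$ for the frustration of node $i$, so that $0\le e_i\le\Delta$. For a compact time interval $I$ let $\Phi_i(I)=\int_Ie_i\,dt$. Node $i$ advances by $\gamma_i\Phi_i(I)$ during $I$. We first show that a node cannot be very active unless its ancestors feel it.

\st{Proposition 1.} If $j$ is $c$ or a descendant of $c$, then for every $I$
\begin{equation}\label{spread}
\Phi_j(I)\le B^D\big(\Phi_c(I)+\pi/\gamma_c\big).
\end{equation}

\st{Proof.} Let $\bar q$ be the mean of $q$. By Eq.~\ref{q} and $N\ge2$, we have $\bar q\ge1/K$. The function $Q(x)=\int_0^x(q-\bar q)$ is periodic. Any two of its values differ by at most $\int_0^{2\pi}\max(q-\bar q,0)\le2\pi\bar q$.

Let $j$ be a child of $i$, and put $x=\p_j-\p_i$. Then
\[
\frac1{\gamma_j}\frac{d}{dt}Q(x)=\big(q(x)-\bar q\big)\big(e_j-e_i/\Lambda\big).
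\]
Since $ij$ is a link, $q(x)\le e_i$, and so $q(x)e_j\le\Delta e_i$. Integration over $I$ gives
\[
\bar q\,\Phi_j\le\Delta\Phi_i+\frac{\bar q}{\Lambda}\Phi_i+\frac{2\pi\bar q}{\gamma_j},
\qquad\text{hence}\qquad \Phi_j\le B\,\Phi_i+\frac{2\pi}{\gamma_j}.
\]
If $j$ lies $n\le D$ levels below $c$, iteration yields
\[
\Phi_j\le B^n\Big(\Phi_c+\frac{2\pi}{\gamma_c}\sum_{s=1}^n(B\Lambda)^{-s}\Big).
\]
The sum is at most $1/2$. \done

Suppose now that $G$ is $K$-colorable. Choose a \emph{target} state $\psi$ with $|\psi_i-\psi_j|\ge a$ on all links, and put $\e=a/(4N)$.

\st{Definition.} The \emph{zone} of node $i$ is the arc $[\psi_i-\e,\psi_i+\e]$. The node \emph{crosses} its zone during $J$ if it starts $J$ at $\psi_i-\e$ and advances by exactly $2\e$ during $J$.
\medskip

Phases never decrease, so a node stays in its zone while crossing it. By Eq.~\ref{q}, a link has $q=0$ when both ends are in their zones.

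\st{Proposition 2.} Suppose that all proper ancestors of $i$ stay in their zones throughout $I$. Then $i$ does not cross its zone during any subinterval of $I$. Consequently $\gamma_i\Phi_i(I)\le2\pi+2\e\le3\pi$.

\st{Proof.} We use induction from the leaves to the root. Suppose that $i$ crosses its zone during $J\subset I$. Throughout $J$, the links from $i$ to its ancestors have $q=0$. Every other neighbor $j$ of $i$ lies in the subtree of some child $c$ of $i$. All proper ancestors of $c$ are in their zones during $J$, so the induction hypothesis gives $\Phi_c(J)\le3\pi/\gamma_c$. By Proposition~1,
\[
\Phi_j(J)\le\frac{4\pi B^D}{\Lambda\gamma_i}.
\]
There are at most $\Delta$ such neighbors, none if $i$ is a leaf, and each contributes at most $e_j$ to $e_i$. Therefore
\begin{equation}\label{cross}
2\e=\gamma_i\Phi_i(J)\le\frac{4\pi\Delta B^D}{\Lambda}=\frac{\pi\Delta}{NB}<\frac{\pi}{KN}=2\e ,
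\end{equation}
a contradiction. The last assertion holds because an advance of more than $2\pi+2\e$ contains a crossing. \done

\st{Proof of Theorem 1.} Let $G$ be $K$-colorable. Rotate the target so that $\p_r(0)=\psi_r-\e$. The root has no proper ancestors, so by Proposition~2 it never advances by $2\e=\pi/(KN)$. As $\gamma_r=1$, Proposition~1 gives
\[
\int_0^\infty e_j\,dt\le B^D\Big(\frac{\pi}{KN}+\pi\Big)<2\pi B^D\qquad\text{for all } j .
\]
Each phase is thus nondecreasing and bounded, and it converges. At the limit all $e_j$ vanish, since they are continuous functions of the state and are integrable in time. So the limit is separated. In a non-separated state some link has $q=1$, and then $\sum_je_j\ge2$. The time spent in such states is therefore less than $\pi NB^D=T$.

If $G$ is not $K$-colorable, no state is separated. Proposition~1 did not use colorability, and it gives
\[
2t\le\sum_j\Phi_j([0,t])\le NB^D\big(\Phi_r([0,t])+\pi\big).
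\]
This is the second assertion. \done

\st{The two variants.} Suppose that $e_i$ includes only the links to ancestors and to children of $i$. Proposition~1 is unchanged, since tree links are still felt at both ends. In Eq.~\ref{cross} only children contribute, so the upper bound becomes $3\pi\Delta/\Lambda$. This is less than $2\e$ for $\Lambda=3NB$. Each link is still felt at its deeper end, so $\sum_je_j\ge1$ in non-separated states, and $T$ doubles.

Next, replace $N$ by $K+1$ in Eq.~\ref{q} and in the definitions of $\e$ and $\Lambda$. Propositions~1 and~2 and the convergence argument hold as before. Now $q$ depends only on $K$. On every $K$-colorable graph, every trajectory converges to a state with all links more than $a-a/(K+1)=2\pi/(K+1)$ apart.

\subsection{Gradient dynamics below the threshold}

\st{Proposition 3.} There is an even trigonometric polynomial $P$ of mean $1$ that satisfies Eq.~\ref{P}.

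\st{Proof.} Let $P_0$ equal $K/2$ for $|x|\le a-\delta$, equal $K/2-m$ for $a-\delta<|x|\le a$, and vanish elsewhere. Its mean is $1-m\delta/\pi<1$. Replacing the jumps by steep ramps gives a continuous even function that is at least $P_0$ and still has mean less than $1$. Add a positive constant to make the mean $1$. The Fej\'er means of the result are even, have mean $1$, and converge to it uniformly. Those of high enough order exceed $P_0$ everywhere. \done

Put $\mathcal E(\xi)=\sum_{ij\in E}W_{ij}(\xi_i-\xi_j)^2$, with $W=A$ in the non-weighted case. Dirichlet's principle~\cite{lyons} states that $1/R_{uv}$ is the minimum of $\mathcal E(\xi)$ subject to $\xi_u-\xi_v=1$.

\st{Proposition 4.} For the potential in Eq.~\ref{f}, almost every trajectory converges to a state in which
\begin{equation}\label{thin}
\sum_{ij\in E}W_{ij}\,P(\p_i-\p_j)\,(\xi_i-\xi_j)^2\le\mathcal E(\xi)\qquad\text{for all }\xi\in\mathbb R^N .
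\end{equation}
In particular, $P(\p_u-\p_v)\le1/(W_{uv}R_{uv})$ on every link.

\st{Proof.} We use two standard theorems. First, every bounded gradient trajectory of a real analytic function converges to a critical point~\cite{loj}, and the same holds on a compact analytic manifold. Second, for a $C^1$ diffeomorphism of a manifold, the set of points whose orbits converge to some fixed point with an eigenvalue of modulus greater than $1$ has measure zero, whether or not these fixed points are isolated~\cite{lee}.

Our system is the gradient flow of the analytic function $F_W$ on the torus, in the constant metric $\mathrm{diag}(k_i)$. So every trajectory converges. If the Hessian at an equilibrium has a negative direction, the time-one map has an eigenvalue greater than $1$ there. Hence almost every limit has a positive semidefinite Hessian. Since $f''=1-P$, this is exactly Eq.~\ref{thin}. For the last assertion, use $P\ge0$ to drop all links but $uv$ on the left, and apply Dirichlet's principle. \done

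\st{Proof of Theorem 2.} For a link $uv$, take $\xi_u=1/2$, $\xi_v=-1/2$, and $\xi=0$ elsewhere. Then
\[
1/R_{uv}\le\mathcal E(\xi)=(k_u+k_v+2)/4\le K/2 .
\]
If one of the two degrees is less than $K-1$, the bound improves to $K/2-1/4\le K/2-m$.

Suppose that both degrees are $K-1$ but $u$ and $v$ are not twins. Then $u$ has a neighbor $w\ne v$ that is not adjacent to $v$. Changing $\xi_w$ from $0$ to $t=1/(2(K-1))$ changes $\mathcal E$ by $k_wt^2-t\le-m$. So again $1/R_{uv}\le K/2-m$. The theorem now follows from Proposition~4 and Eq.~\ref{P}. \done

\st{Proof of Theorem 4.} Under the gap rule, a monochromatic link has $|\p_i-\p_j|\le a-\delta$, and thus $P(\p_i-\p_j)>K/2$. The first property follows from the last assertion of Proposition~4. For the second, let $\xi$ in Eq.~\ref{thin} be the indicator of the given set of nodes. \done

\subsection{Gradient dynamics at the threshold}

Fix a nonconstant even $f\in C^2$ and an integer $L\ge3$. Write $g=f'$, $h=f''$ and $M=\max|g|$. The function $g$ is odd and $h$ is even. We say that a link carries the \emph{force} $g(\p_i-\p_j)$ from $i$ to $j$. A state is an equilibrium exactly when force is conserved at every node. The Hessian is the Laplacian with weights $h(\p_i-\p_j)$.

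We first show that long paths can supply prescribed forces without harming stability.

\st{Proposition 5.} Let $H$ be a connected graph with potential $F_H$, and let $\p$ be a state at which the Hessian is positive on nonconstant vectors. Let $(u_s,v_s)$ be finitely many pairs of distinct nodes, and let $\beta_s$ be the vector with entries $1$ at $u_s$, $-1$ at $v_s$ and $0$ elsewhere. Suppose that
\[
\nabla F_H(\p)+\sum_sp_s\beta_s=0,\qquad |p_s|\le M .
\]
Join each pair by a new path of $\ell$ links. For every $\eta>0$ and all large $\ell$, the new graph has a stable state that is within $\eta$ of $\p$ on $H$.

\st{Proof.} The values $g(z)$ with $h(z)>0$ are dense in $[-M,M]$. Indeed, the periodic function $g$ climbs through every subinterval of its range, and the mean value theorem applies.

Fix the phase of one node and omit its equation, which follows from the others. The Hessian is then invertible. By the inverse function theorem, we can choose $z_s$ with $h(z_s)>0$ and with $g(z_s)$ so close to $p_s$ that
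\begin{equation}\label{limit}
\nabla F_H(\theta)+\sum_sg(z_s)\beta_s=0
\end{equation}
has a solution $\theta^*$ within $\eta/2$ of $\p$, at which the Hessian is still positive.

Use real representatives of the phases near $\theta^*$. Let every link of the $s$th path have the phase difference
\[
x_s(\theta)=(\theta_{u_s}-\theta_{v_s}+2\pi n_s)/\ell ,
\]
where the integer $n_s$ is chosen so that $|x_s(\theta^*)-z_s|\le\pi/\ell$. The interior nodes of the paths are then in balance. The remaining equations are
\[
\nabla F_H(\theta)+\sum_sg(x_s(\theta))\beta_s=0 .
\]
As $\ell\to\infty$, their left side converges in $C^1$ near $\theta^*$ to that of Eq.~\ref{limit}. So they have solutions tending to the nondegenerate zero $\theta^*$. For large $\ell$ all new links have $h>0$, and the full Hessian is positive on nonconstant vectors. \done

We also need connections of a fixed length. Since $h$ has mean zero and is not identically zero, there is an interval $Z$ on which $h\ge h_0>0$ and $g$ has a fixed sign. On $-Z$ the same holds with the opposite sign of $g$. Fix an odd $\ell_0\ge L$ that exceeds $2\pi$ divided by the length of $Z$. Any two phases can be joined by a path of $\ell_0$ equal steps, taken in $Z$ or in $-Z$ as we please. We call this a \emph{short path}. Its force has whichever sign we choose. With the values of $h$ as conductances, its resistance is at most $R_0=\ell_0/h_0$.

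\st{Definition.} Let $b\ge2$. A phase difference $y$ is \emph{$b$-attainable} if differences arbitrarily close to $y$ occur on links of stable states of connected bipartite planar graphs with maximum degree at most $b+1$ and girth at least $L$.

\st{Proposition 6.} Consider the complete $b$-ary rooted tree of depth $d\ge0$, and let $n(e)\in\{1,\dots,d\}$ be the level of its link $e$. Assign to each link a difference $z_e$ with $h(z_e)>0$. Suppose that the forces $g(z_e)$ form a flow from the root to the leaves, of total value $g(y)$ (for $d=0$ there is no condition). Put
\begin{equation}\label{R}
R=2\sum_e\frac{b^{-2n(e)}}{h(z_e)}+R_0\,b^{-d}.
\end{equation}
If $-h(y)R<1$, then $y$ is $b$-attainable.

\st{Proof.} Take two copies of the tree, with roots $u$ and $v$, and join the roots by a link with $\p_u-\p_v=y$. In the copy at $v$, let $z_e$ be the phase of the parent minus that of the child. In the copy at $u$, let it be the phase of the child minus that of the parent. The force $g(y)$ then passes from $u$ to $v$, spreads to the leaves below $v$, and is collected from the leaves below $u$. It is conserved everywhere except at the leaves.

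For each pair of corresponding leaves, some force $p$ with $|p|\le M$ remains to be carried from one to the other. Join them by a short path whose force $p'$ satisfies $pp'\ge0$. The remainder $p-p'$ lies in $[-M,M]$. Call the resulting graph $H$.

Let $\mathcal E_+$ be the part of the Hessian form of $H$ that comes from all links except $uv$. These links form a connected network with positive conductances. Send a unit current from $v$ to $u$ through it, splitting it evenly at each branching. Its energy is at most $R$. By Thomson's principle~\cite{lyons}, the effective resistance is at most the energy of any unit flow, so $(\xi_u-\xi_v)^2\le R\,\mathcal E_+(\xi)$. The Hessian form
\[
\mathcal E_+(\xi)+h(y)(\xi_u-\xi_v)^2
\]
is therefore positive on nonconstant vectors.

Proposition~5 now supplies the remainders $p-p'$ through one additional path of odd length $\ell\ge L$ for each pair of leaves. The leaves have degree $3$, and all degrees are at most $b+1$. Drawing the trees as mirror images shows that the graph is planar. The two trees and the link $uv$ form a single tree, in which corresponding leaves are at odd distance. All added paths have odd length at least $L$, so the graph is bipartite and has girth at least $L$. \done

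\st{Proof of Theorem 3.} Put $b=K-1$. We must find a $b$-attainable $y$ with $|y|<a$. If $h\ge0$ somewhere on $[-a,a]$, then $h(y)>-1/R_0$ for some $|y|<a$, and Proposition~6 applies with $d=0$.

Otherwise $h<0$ on $[-a,a]$, and hence on $[-a',a']$ for some $a<a'<\pi$. Multiply $f$ by a positive constant so that $g(-a)=1$ and $g(a)=-1$. For $p\in(-1,1)$, let $y(p)$ be the point of $(-a,a)$ where $g=p$. Then
\begin{equation}\label{concave}
\int_{-1}^1\frac{dp}{|h(y(p))|}=2a .
\end{equation}
We have $g(a')<-1$ and $g(2\pi-a')>1$. Let $z(p)$ be the first point of $[a',2\pi-a']$ where $g=p$. The function $z$ is increasing, so it is differentiable almost everywhere. Wherever it is differentiable, $g(z(p))=p$ gives $h(z(p))z'(p)=1$. Thus $h(z(p))>0$ for almost every $p$, and
\begin{equation}\label{convex}
\int_{-1}^1\frac{dp}{h(z(p))}=\int_{-1}^1z'(p)\,dp\le2\pi-2a' .
\end{equation}

Next we choose $b$ maps $\tau_1,\dots,\tau_b$ of $(-1,1)$, defined almost everywhere, that preserve Lebesgue measure and satisfy $\sum_s\tau_s(p)=p$. For odd $b$, take $p$ together with $(b-1)/2$ pairs $p,-p$. For even $b$, take
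\[
\operatorname{sgn}p-p\qquad\text{and}\qquad 2p-\operatorname{sgn}p
\]
together with $(b-2)/2$ such pairs. The latter is a version of the classical construction of three uniform variables with constant sum~\cite{gaffke}.

Feed the force $p$ into the root of the tree, and let a node that receives $w$ pass $\tau_s(w)$ to its $s$th child. The force $p_e$ on each link is then a measure-preserving function of $p$. Put $z_e=z(p_e)$ and $y=y(p)$. For almost every $p$ this is an admissible assignment in Proposition~6. Let $R(p)$ be the resulting value of Eq.~\ref{R}. Level $n$ has $b^n$ links, and $\sum_{n\ge1}b^{-n}=1/(K-2)$, so Eq.~\ref{convex} gives
\[
\int_{-1}^1R(p)\,dp\le\frac{2(2\pi-2a')}{K-2}+2R_0b^{-d}.
\]
Since $2\pi=Ka$ and $a'>a$, the first term is strictly less than $2a$. For large $d$ so is the whole right side. Comparing with Eq.~\ref{concave}, we find an admissible $p$ with $R(p)<1/|h(y(p))|$. By Proposition~6, $y(p)$ is $b$-attainable. \done

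Finally, we consider color classes that are not arcs.

\st{Proposition 7.} Let $K\ge3$, and let $\Delta$ be the even one of $K$ and $K+1$. Partition the circle into $K$ measurable color classes. There is a bipartite graph of maximum degree at most $\Delta$ on which a set of initial states of positive measure converges, under Eq.~\ref{grad}, to an improper coloring.

\st{Proof.} Write $\mu$ for Lebesgue measure. Some class $X$ has $\mu(X)\ge2\pi/\Delta$. The set
\[
U=\{y:\ \mu(X\cap(X+y))>0\}
\]
is open and contains all differences of density points of $X$. On the circle, the inner measure of a sum of two nonempty measurable sets is at least the smaller of $2\pi$ and the sum of their measures~\cite{kneser}. Hence $\mu(U)\ge4\pi/\Delta$.

It suffices to find a $b$-attainable $y\in U$, with $b=\Delta-1$. Indeed, a set of rotations of positive measure then puts both ends of a link of a stable state in $X$. Near that state the limiting rotation is determined by the conserved quantity $\sum_ik_i\p_i$, so these rotations attract a set of positive measure.

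Suppose there is no such $y$. Proposition~6 with $d=0$ gives $h\le-1/R_0$ on $U$. Let $y\in U$, and let $z$ satisfy $g(z)=g(y)$ and $h(z)>0$. Since $b$ is odd, we can use only $z_e=\pm z$ in Proposition~6. Letting $d\to\infty$ gives
\[
|h(y)|\ge\tfrac12(\Delta-2)\,h(z).
\]
By Sard's theorem, almost every $p$ is a regular value of $g$. Such a level is crossed finitely often, and equally often upward and downward. Changing variables, we get
\[
\mu(U)=\int\sum_{\substack{y\in U\\ g(y)=p}}\frac{dp}{|h(y)|}
\le\frac2{\Delta-2}\int\sum_{\substack{h(z)>0\\ g(z)=p}}\frac{dp}{h(z)}
=\frac{2\,\mu\{h>0\}}{\Delta-2}.
\]
The open set $\{-1/R_0<h<0\}$ is nonempty and is disjoint from both $U$ and $\{h>0\}$. Thus $\mu\{h>0\}<2\pi-\mu(U)$. It follows that $\mu(U)<4\pi/\Delta$, a contradiction. \done

\end{document}
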